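\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{nonumtheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Hex}{\mathcal{H}}
\newcommand{\Ch}{\mathcal{X}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Carries, honeycombs, and rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Vectors can be written in base $b$ and added digit by digit. How often a carry occurs depends on which digits are used. This paper shows that in the plane the least possible proportion of carries tends to $5/12$ as the base grows. The limit is achieved by digits that fill a \emph{hexagon}, and not, as had been conjectured, by pairs of balanced digits. The result comes with a threshold theorem for all torsion-free abelian groups, and with a honeycomb theorem which singles out the hexagon among all measurable lattice tiles. In high dimensions we find the best chance of avoiding a carry to within a constant factor.

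\subsection{Carries}

Let $H$ be a subgroup of finite index in an abelian group $G$, and let $X$ be a set of coset representatives, the \emph{digits}. The chance that two random digits add without a carry is
\[
C(X)=\frac{|\{(x,y)\in X^2: x+y\in X\}|}{|X|^2}.
\]
Write $C(G,H)$ for the maximum of $C(X)$ over all choices of $X$.

Diaconis, Shao and Soundararajan \cite{DSS} showed that the balanced digits, those in $(-b/2,b/2]$, are optimal for $b\Z\subset\Z$, so that $C(\Z,b\Z)\to 3/4$. For the finite cyclic version see also Alon \cite{Alon} and Monopoli \cite{Mon}. In the plane they conjectured that balanced digits in each coordinate are again optimal, which would give $C(\Z^2,b\Z^2)\to 9/16=0.5625$. The best upper bound known was Shao's \cite{Shao}, namely $c_2+o(1)$, where
\[
c_2=1-\frac{3\sqrt3}{4\pi}=0.586503\ldots
\]
is the value for a disc.

\begin{example}
Identify $\Z^2$ with $\Z[\zeta]$, where $\zeta=e^{i\pi/3}$, and take $b=4$. As digits use the thirteen points of absolute value less than $2$, together with $2$, $2\zeta$ and $2\zeta^2$. The equation $x+y=z$ has $97$, $45$, $6$ and $2$ solutions in which respectively none, one, two and three of the terms have absolute value $2$. So $150$ of the $256$ sums are free of carries. Pairs of balanced digits give only $12^2=144$.
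\end{example}

These digits are the lattice points of a hexagon, with some ties on the boundary broken. In the usual coordinates the hexagon is $b\Hex$, where
\[
\Hex=\{(x_1,x_2)\in\R^2:\ |2x_1-x_2|\le 1,\ |2x_2-x_1|\le 1,\ |x_1+x_2|\le 1\}.
\]
As $b$ grows, nothing does better.

\begin{theorem}\label{thm:plane}
As $b\to\infty$ we have $C(\Z^2,b\Z^2)\to 7/12$. The limit is achieved by the digits in $b\Hex$.
\end{theorem}

\subsection{Group theory}

The main theorem of \cite{DSS} says that $C(X)>7/9$ forces the extension $H\subset G$ to split. Our main theorem identifies a lower threshold, above which the number system must be essentially one-dimensional.

\begin{theorem}\label{thm:main}
For each $\epsilon>0$ there is a $K$ with the following property. Let $X$ be a set of coset representatives for a finite index subgroup $H$ of a torsion-free abelian group $G$. If
\[
C(X)\ge 7/12+\epsilon,
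\]
then $G/H$ has a cyclic subgroup of index at most $K$.
\end{theorem}

A cyclic subgroup of $(\Z/b\Z)^2$ has index at least $b$, so this contains the upper bound in Theorem \ref{thm:plane}. The hexagonal digits show that $7/12$ cannot be lowered.

\subsection{Tilings}

A \emph{fundamental domain} for $\Z^d$ is a measurable set $D\subset\R^d$ of coset representatives. Let $C(D)$ be the chance that the sum of two independent uniform points of $D$ lies in $D$. If $D$ is a polytope (with part of its boundary removed), then $bD\cap\Z^d$ is a set of digits for $b\Z^d$, and by Riemann sums
\begin{equation}\label{eq:riemann}
C(bD\cap\Z^d)\to C(D)\qquad\text{as } b\to\infty.
\end{equation}

\begin{theorem}\label{thm:honey}
Every fundamental domain $D$ for $\Z^2$ satisfies $C(D)\le 7/12$. Equality holds if and only if $D$ is, up to a null set, the image of $\Hex$ under an element of $GL_2(\Z)$.
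\end{theorem}

The set $D$ need not be convex, connected or bounded. Since $C(D)$ is unchanged by linear maps, the theorem says that the centered regular hexagon and its linear images are the best of all planar lattice tiles. This resembles the honeycomb theorem for perimeter \cite{Hales}. Cesaroni, Fragal\`a and Novaga \cite{CFN} study a related problem, with a fixed kernel in place of one of the three copies of $D$.

In dimension $d$, let $c_d$ be the chance that the sum of two uniform points of a centered ball lies in that ball. Then
\begin{equation}\label{eq:cd}
c_d\sim\sqrt{\frac{27}{2\pi d}}\,\Big(\frac34\Big)^{d/2}.
\end{equation}
Shao \cite{Shao} proved that $\limsup_b C(\Z^d,b\Z^d)\le c_d$, and conjectured that the truth is $(3/4)^d$, the value for a cube. The product of $\Hex$ with a cube disproves this for every $d\ge 2$. For large $d$ it is the ball that gives the right order of magnitude.

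\begin{theorem}\label{thm:high}
As $d\to\infty$,
\[
\liminf_{b\to\infty} C(\Z^d,b\Z^d)\ge\big(\Gamma(5/3)^3-o(1)\big)c_d=(0.735\ldots-o(1))\,c_d .
\]
Moreover, once $d$ is large, $C(\Z^d,b\Z^d)\ge c_d/40$ for every base $b\ge 2$.
\end{theorem}

The difficulty in the plane is that $7/12=0.5833\ldots$ is very close to $c_2$. Shao's bound comes from repeated Steiner symmetrization, which leads to the disc and forgets that $X$ tiles. We symmetrize only twice, beginning along a lattice direction. The lengths of the rows in that direction form a partition of unity, and so remember the tiling. For a badly chosen direction this information is useless. We find a good one by looking at the carries modulo $2$, and then solve the remaining one-dimensional problem exactly.

Section \ref{sec:line} treats a single row, and Section \ref{sec:circle} solves the one-dimensional problem. The direction is found in Section \ref{sec:fourier}. Theorem \ref{thm:honey} is proved in Section \ref{sec:honey}, Theorems \ref{thm:plane} and \ref{thm:main} in Section \ref{sec:digits}, and Theorem \ref{thm:high} in Section \ref{sec:high}. We finish with some questions.

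\section{The easiest case: Counting along a line}\label{sec:line}

For subsets $A_1,A_2,A_3$ of an abelian group, write $T(A_1,A_2,A_3)$ for the number (or the Lebesgue measure, as appropriate) of pairs $(x,y)\in A_1\times A_2$ with $x+y\in A_3$. Let $\Phi(\alpha,\beta,\gamma)$ be its value for centered intervals of lengths $\alpha,\beta,\gamma$ in $\R$. The function $\Phi$ is symmetric and homogeneous of degree $2$. Put
\[
Q(\alpha,\beta,\gamma)=\tfrac12(\alpha\beta+\beta\gamma+\gamma\alpha)-\tfrac14(\alpha^2+\beta^2+\gamma^2).
\]
Then $\Phi=Q$ when the three lengths satisfy the triangle inequalities, and otherwise $\Phi$ is the product of the two smaller lengths. Hence, with $x_+=\max(x,0)$,
\begin{align}
\Phi(\alpha,\beta,\gamma)&=Q+\tfrac14\big[(\alpha-\beta-\gamma)_+^2+(\beta-\alpha-\gamma)_+^2+(\gamma-\alpha-\beta)_+^2\big]\label{eq:phi1}\\
&=\min_{0\le t\le\min(\alpha,\beta)}\big[(\alpha-t)(\beta-t)+t\gamma\big].\label{eq:phi2}
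\end{align}

\begin{nonumtheorem}[Riesz \cite{Riesz}, Burchard \cite{Bur}]
For $A_1,A_2,A_3\subset\R$ of finite measure, $T(A_1,A_2,A_3)\le\Phi(|A_1|,|A_2|,|A_3|)$. If equality holds and the measures satisfy the strict triangle inequalities, then up to null sets the $A_i$ are intervals whose centers satisfy $\xi_1+\xi_2=\xi_3$.
\end{nonumtheorem}

We need two variants. The first is a form of an inequality of Hardy and Littlewood \cite[Chapter X]{HLP}, and the second has the same proof.

\begin{lemma}\label{lem:trim}
{\rm (i)} For finite subsets of a torsion-free abelian group,
\[
T(A_1,A_2,A_3)\le\Phi(|A_1|,|A_2|,|A_3|)+\tfrac14.
\]
{\rm (ii)} If $U_1,U_2,U_3$ are bounded, non-negative and pairwise independent random variables, then $\E\,\Phi(U_1,U_2,U_3)\le\Phi(\E U_1,\E U_2,\E U_3)$.
\end{lemma}

\begin{proof}
In an ordered group, fix $x_0$ and $y_0$. Every solution of $x+y=z$ satisfies one of
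\begin{equation}\label{eq:three}
x<x_0,\ y>y_0;\qquad x\ge x_0,\ z\ge x_0+y_0;\qquad y\le y_0,\ z<x_0+y_0 .
\end{equation}
For (i), order the group. Let $x_0$ be the $t$-th largest element of $A_1$ and $y_0$ the $t$-th smallest of $A_2$. The first case of \eqref{eq:three} has at most $(|A_1|-t)(|A_2|-t)$ solutions, and the other two together have at most $t|A_3|$. The resulting bound also holds for $t=0$. Restricting $t$ to integers in \eqref{eq:phi2} costs at most $1/4$.

For (ii), let $\nu_i$ be the measure on $\R$ with density $\prob(U_i>2|x|)$, which has mass $\E U_i$. Give the plane $x+y=z$ the measure
\[
\prob(U_1>2|x|,\ U_2>2|y|,\ U_3>2|z|)\,dx\,dy,
\]
which has mass $\E\,\Phi(U_1,U_2,U_3)$. By pairwise independence, its projection to any two coordinates is at most the product of the corresponding $\nu_i$. Choose $x_0,y_0$ with $\nu_1[x_0,\infty)=\nu_2(-\infty,y_0]=t$. By \eqref{eq:three} the mass is at most $(\E U_1-t)(\E U_2-t)+t\,\E U_3$, and \eqref{eq:phi2} finishes the proof.
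\end{proof}

\section{The next case: An inequality on the circle}\label{sec:circle}

Give the circle $\R/2\Z$ Lebesgue measure, of total mass $2$. A \emph{profile} is a measurable function $M:\R/2\Z\to[0,1]$ with $M(y)+M(y+1)=1$ almost everywhere. Define
\[
J(M)=\iint\Phi\big(M(y),M(y'),M(y+y')\big)\,dy\,dy',\qquad \widehat M=\int M(y)e^{i\pi y}\,dy.
\]

\begin{example}\label{ex:hex}
Let $M_0(y)=\min(1,(2-3|y|)_+)$ for $|y|\le 1$. This is a profile. The row of $\Hex$ at height $y$ is an interval with center $y/2$ and length $M_0(y)$. Since $M_0$ vanishes for $|y|\ge 2/3$, no sum wraps around the circle, and $C(\Hex)=J(M_0)$.
\end{example}

The constant profile $1/2$ has $J=3/4$, so $M_0$ does not maximize $J$. It does so among profiles with a large first Fourier coefficient.

\begin{proposition}\label{prop:profile}
We have $J(M_0)=7/12$. If $M$ is a profile with $|\widehat M|\ge 0.53$, then $J(M)\le 7/12$, with equality only if $M=M_0$ almost everywhere.
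\end{proposition}

The proof starts from the analogue of Riesz's inequality on the circle. The inequality is due to Baernstein \cite{Bae}, and the cases of equality to Christ and Iliopoulou \cite[Theorem 1.3]{CI}.

\begin{nonumtheorem}[Rearrangement on the circle]
Among measurable $A_1,A_2,A_3\subset\R/2\Z$ with given measures, $T(A_1,A_2,A_3)$ is largest for arcs centered at $0$. Suppose that equality holds, and that the measures lie in $(0,2)$, satisfy the triangle inequalities, and have sum less than $4$. Then up to null sets the $A_i$ are the preimages, under a single map $y\mapsto ly$ with $l$ a positive integer, of arcs whose centers satisfy $\xi_1+\xi_2=\xi_3$.
\end{nonumtheorem}

For centered arcs of lengths $\alpha,\beta,\gamma$, the sums that wrap around add two right triangles to the region measured by $\Phi$. So the value of $T$ is
\begin{equation}\label{eq:arcs}
\Phi(\alpha,\beta,\gamma)+\tfrac14(\alpha+\beta+\gamma-4)_+^2 .
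\end{equation}

For $0<t<1$ let $A_t=\{y:M(y)>t\}$, and write $|A_t|=1+g(t)$. The function $g$ is non-increasing, $|g|\le 1$, and $g(1-t)=-g(t)$ almost everywhere. For $M_0$ it is $g_0(t)=(1-2t)/3$. Let $\triangle=\{(s,t):s,t>0,\ s+t<1\}$ and
\[
R=2\iint_\triangle\big(g(s)+g(t)+g(s+t)-1\big)_+^2\,ds\,dt .
\]

\begin{lemma}[Completing the square]\label{lem:square}
For every profile,
\[
J(M)\le\frac7{12}-\frac9{16}\Big(\int_0^1(g-g_0)^2\,dt-R\Big),
\]
with equality if the $A_t$ are centered arcs.
\end{lemma}

\begin{proof}
By the definition of $\Phi$ and Fubini's theorem,
\[
J(M)=\iint T(A_{2|u|},A_{2|v|},A_{2|u+v|})\,du\,dv,
\]
taken over $|u|,|v|,|u+v|<1/2$. The lines $u=0$, $v=0$ and $u+v=0$ cut this region into six triangles. On each, the three subscripts are $s$, $t$, $s+t$ in some order, with $(s,t)\in\triangle$ and $du\,dv=\frac14\,ds\,dt$. Put $g_1=g(s)$, $g_2=g(t)$ and $g_3=g(1-s-t)=-g(s+t)$. Rearranging on the circle, and using \eqref{eq:phi1} and \eqref{eq:arcs}, we get
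\[
J(M)\le\frac32\iint_\triangle\Big[Q(1+g_1,1+g_2,1-g_3)+\frac14\sum(\pm g_1\pm g_2\pm g_3-1)_+^2\Big]ds\,dt,
\]
where the sum is over the four choices with an odd number of minus signs.

The term with three minus signs vanishes, since $-g_3\le g_1$ and $g_2\ge-1$. The measure on $\triangle$ is symmetric in $s$, $t$, $1-s-t$, so each of the other three terms has integral $R/2$. Together they contribute $\frac9{16}R$.

Next,
\[
Q(1+g_1,1+g_2,1-g_3)=\tfrac34+\tfrac12(g_1+g_2-g_3)+Q(g_1,g_2,-g_3).
\]
The map $(s,t)\mapsto(1-s,1-t)$ preserves $g(s)g(t)$ and exchanges $\triangle$ with the other half of the unit square. Therefore $\iint_\triangle g_1g_2=\frac12(\int g)^2=0$, and by symmetry all the mixed terms integrate to $0$. Also
\[
\iint_\triangle g_i=\int_0^1(1-t)g=\frac32\int_0^1 g_0g,\qquad \iint_\triangle g_i^2=\frac12\int_0^1g^2,\qquad \int_0^1g_0^2=\frac1{27}.
\]
So the contribution of $Q$ is
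\[
\frac32\Big(\frac38+\frac34\int_0^1 g_0g-\frac38\int_0^1g^2\Big)=\frac7{12}-\frac9{16}\int_0^1(g-g_0)^2.\qedhere
\]
\end{proof}

The term $R$ vanishes if $g\le 1/3$, and in particular $J(M_0)=7/12$. In general we control $R$ through the quantity
\[
w=\int_0^{1/2}(3g(t)-1)_+\,dt .
\]

\begin{lemma}[Absorbing the remainder]\label{lem:absorb}
If $w\le 1/5$, then
\[
\int_0^1(g-g_0)^2\,dt-R\ge\frac2{45}w^2 .
\]
\end{lemma}

\begin{proof}
Let $p=3g-1$, and let $f(z)$ be the measure of $\{t\in(0,1):p(t)>z\}$. This set is an interval starting at $0$. The function $f$ is non-increasing and vanishes for $z\ge 2$. We express both terms through $f$.

On $(0,1/2)$ we have $p\ge-1$ and
\[
9(g-g_0)^2=(p+2t)^2=(2t-1)^2+\int_{-1}^{p}2(z+2t)\,dz.
\]
Integrating in $t$ gives
\begin{equation}\label{eq:B}
\frac94\int_0^1(g-g_0)^2=\frac1{12}+\int_{-1}^2f(f+z)\,dz=\int_{-1}^0\Big(f+\frac z2\Big)^2dz+\int_0^2(f^2+zf)\,dz .
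\end{equation}

For real $p_1,p_2,p_3$, the number $(p_1+p_2+p_3)_+^2$ is twice the area of the set of $(z_1,z_2)$ with $z_i<p_i$ for $i=1,2,3$, where $z_3=-z_1-z_2$. Hence
\[
\frac94R=\iint\big|\{(s,t):0<s<f(z_1),\ 0<t<f(z_2),\ s+t<f(z_3)\}\big|\,dz_1\,dz_2 .
\]
Group together the six permutations of a triple $z_1\ge z_2\ge z_3$, and put $\alpha=f(z_1)$ and $\beta=f(z_2)$, so that $\alpha\le\beta\le f(z_3)$. Two of the six areas are at most $\alpha\beta$, two equal $\alpha\beta-\alpha^2/2$, and two equal $\alpha^2/2$. Their sum is at most $4\alpha\beta$. Set $W(z)=\int_z^2f$, so that $W(0)=w$. Then
\[
\frac94R\le4\int_0^2f(z_1)\int_{-z_1/2}^{z_1}f(z_2)\,dz_2\,dz_1=2w^2+4\int_{-1}^0f(z)W(-2z)\,dz .
\]
In the last integral use $4fW\le(f+z/2)^2+4W^2-2zW$. This gives
\begin{equation}\label{eq:A}
\frac94R\le2w^2+\int_{-1}^0\Big(f+\frac z2\Big)^2dz+\int_0^2\Big(2W^2+\frac z2W\Big)dz .
\end{equation}

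Subtract \eqref{eq:A} from \eqref{eq:B}, noting that $\int_0^2zf=\int_0^2W$. The difference is at least
\[
\int_0^2f^2\,dz+\int_0^2W\Big(1-\frac z2-2W\Big)dz-2w^2 .
\]
Since $W$ is convex and $W(2)=0$, we have $W(z)\le w(1-z/2)$ on $[0,2]$. As $w\le1/5$, it follows that $1-z/2-2W\ge3w(1-z/2)$. Further,
\[
\int_0^2W(1-z/2)\,dz=w-\int_0^2f\,(1-z/2)^2\,dz.
\]
So the difference is at least
\[
w^2+\int_0^2\Big(f^2-3wf\Big(1-\frac z2\Big)^2\Big)dz\ge w^2-\frac94w^2\int_0^2\Big(1-\frac z2\Big)^4dz=\frac{w^2}{10}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:profile}]
Among sets of a given measure, an arc has the largest first Fourier coefficient. Thus $|\int_{A_t}e^{i\pi y}dy|\le\frac2\pi\cos(\pi g(t)/2)$. Integrating in $t$,
\[
2\int_0^{1/2}\Big(1-\cos\frac{\pi g}2\Big)dt\le1-\frac\pi2|\widehat M|<0.168 .
\]
The function $1-\cos(\pi x/2)$ is convex on $[0,1]$, and its tangent at $x=2/3$ shows that it is at least $\frac49(3x-1)_+$ there. So $\frac89w<0.168$, and $w<1/5$. The two lemmas now give $J(M)\le7/12$.

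Suppose that equality holds. Then $w=0$, so $R=0$ and $g=g_0$. Moreover, for almost all $(s,t)\in\triangle$, both $(A_s,A_t,A_{s+t})$ and $(A_s,A_{s+t},A_t)$ give equality in the rearrangement inequality. All the measures lie in $(2/3,4/3)$, so the description of equality applies. The integer $l$ is the number of components of each set, and is therefore the same for almost all $t$. If $l\ge2$ then $\widehat M=0$. So $l=1$, and the $A_t$ are arcs.

Their centers satisfy $\xi_s+\xi_t=\xi_{s+t}$ and $\xi_s+\xi_{s+t}=\xi_t$, so each center is $0$ or $1$. Nested proper arcs cannot have antipodal centers. Hence $\xi_t$ is constant, and the constant must be $0$. Thus $M=M_0$.
\end{proof}

\section{Finding a good direction}\label{sec:fourier}

In this section either $G=\Z^r$ with $r\ge2$ and $H$ has finite index, or $G=\R^2$ and $H=\Z^2$. The set $X$ of coset representatives is measurable, and $\E$ denotes the average over $X$. For a character $\chi$ of $G$, put $\widehat X(\chi)=\E\chi(x)$. Call $\chi$ \emph{odd} if $\chi(H)=\{\pm1\}$.

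Deducing a large Fourier coefficient from additive structure is an idea of Freiman, used for carries in \cite[Section 6]{DSS}. The first lemma also follows the Fourier analysis of the linearity test in \cite{BCHKS}. It gives a coefficient of size $4/9$, which is too small for Proposition \ref{prop:profile}. The rest of the section improves this.

\begin{lemma}\label{lem:class}
If $C(X)\ge7/12$, there is a non-trivial homomorphism $\kappa:H\to\{\pm1\}$ such that the set $\Ch$ of characters of $G$ extending $\kappa$ satisfies
\[
\sum_{\chi\in\Ch}|\widehat X(\chi)|^2=1,\qquad\sum_{\chi\in\Ch}|\widehat X(\chi)|^2\re\widehat X(\chi)\ge\frac49 .
\]
\end{lemma}

\begin{proof}
For $x,y\in X$ let $h(x,y)\in H$ be the carry, so that $x+y-h(x,y)\in X$. If $H$ has rank $r$, the sum of $\E\kappa(h(x,y))$ over all $2^r$ homomorphisms $\kappa:H\to\{\pm1\}$ is $2^r\prob(h\in2H)\ge2^rC(X)$. So some non-trivial $\kappa$ has
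\[
\E\kappa(h(x,y))\ge1-\frac{2^r}{2^r-1}\big(1-C(X)\big)\ge1-\frac43\cdot\frac5{12}=\frac49 .
\]
Fix $\chi_0\in\Ch$, and define $F$ on $G/H$ by $F(x+H)=\chi_0(x)$ for $x\in X$. Then $|F|=1$, and the Fourier coefficients of $F$ are the numbers $\widehat X(\chi)$ with $\chi\in\Ch$. Also
\[
\kappa(h(x,y))=F(x+H)F(y+H)\overline{F(x+y+H)}.
\]
Both claims follow from Parseval's identity.
\end{proof}

\begin{lemma}[Two coefficients cannot both be large]\label{lem:two}
There is an absolute constant $n_0\ge2$ with the following property. Let $\chi,\chi'\in\Ch$, where $\chi$ has order greater than $n_0$ (possibly infinite), $\chi'\ne\chi^{\pm1}$, and $\chi'^2\ne1$. Then
\[
\re\widehat X(\chi)+\re\widehat X(\chi')\le0.86 .
\]
\end{lemma}

\begin{proof}
Put $\psi=\chi\chi'$ and $\psi'=\chi\overline{\chi'}$. These are characters of $G/H$, so $\E\,\psi^k\psi'^l$ is $1$ if $(k,l)$ lies in the group $L=\{(k,l)\in\Z^2:\psi^k\psi'^l=1\}$, and is $0$ otherwise. Pointwise, $|\re\chi+\re\chi'|=\frac12|1+\psi|\,|1+\psi'|$. On the unit circle,
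\[
|1+z|=\frac4\pi\sum_{k\in\Z}\lambda_kz^k,\qquad\lambda_k=\frac{(-1)^k}{1-4k^2}.
\]
Therefore
\begin{equation}\label{eq:relations}
\re\widehat X(\chi)+\re\widehat X(\chi')\le\frac8{\pi^2}\sum_{(k,l)\in L}\lambda_k\lambda_l .
\end{equation}
Choose $K$ so that the sum of $|\lambda_k\lambda_l|$ over all $(k,l)\notin[-K,K]^2$ is below $0.002$, and let $n_0=4K^2$.

If $L\cap[-K,K]^2$ contained two independent vectors, then $\chi^2=\psi\psi'$ would have order at most $2K^2$. So this set consists of the multiples $j(k_0,l_0)$, $|j|\le j_0$, of a single vector. By hypothesis none of $\psi$, $\psi'$, $\psi\psi'$, $\psi\overline{\psi'}$ is trivial, so we may assume that $|k_0|\ge2$. Consider
\[
S=\sum_{1\le j\le j_0}\lambda_{jk_0}\lambda_{jl_0}.
\]
If $l_0=0$ and $k_0$ is even, all the terms are negative. If $l_0=0$ and $k_0$ is odd, they alternate in sign and decrease in size, so $S\le\lambda_3=1/35$. If $l_0\ne0$, then $S\le\sum_j(15j^2)^{-1}(3j^2)^{-1}<1/35$. So the right side of \eqref{eq:relations} is at most $\frac8{\pi^2}(1+\frac2{35}+0.002)<0.86$.
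\end{proof}

\begin{proposition}\label{prop:direction}
Suppose that $C(X)\ge7/12$, and that every odd character of order at most $n_0$ has $\re\widehat X\le1/4$. Then some odd character $\chi$ has $\re\widehat X(\chi)\ge4/9$ and $|\widehat X(\chi)|\ge0.53$.
\end{proposition}

\begin{proof}
Choose $\chi\in\Ch$ to maximize $a=\re\widehat X(\chi)$. By Lemma \ref{lem:class}, $a\ge4/9$, so $\chi$ has order greater than $n_0$. Suppose that $|\widehat X(\chi)|<0.53$. Every member of $\Ch$ other than $\chi$ and $\overline\chi$ has $\re\widehat X\le0.86-a$. This follows from the hypothesis for characters of order $2$, and from Lemma \ref{lem:two} for the rest.

Now $0.86-a<a$, and the two characters $\chi,\overline\chi$ have total weight $2|\widehat X(\chi)|^2<0.5618$. So Lemma \ref{lem:class} gives
\[
\tfrac49\le0.5618\,a+0.4382\,(0.86-a)\le0.1236\times0.53+0.3769<0.443,
\]
a contradiction.
\end{proof}

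\section{Characterizing the hexagon}\label{sec:honey}

\begin{proof}[Proof of Theorem \ref{thm:honey}]
By Example \ref{ex:hex} and Proposition \ref{prop:profile}, $C(\Hex)=7/12$. The same holds for its images under $GL_2(\Z)$. Now let $D$ be a fundamental domain with $C(D)\ge7/12$. Non-trivial characters of $\R^2$ have infinite order, so Proposition \ref{prop:direction} gives an odd character $\chi$ with $|\widehat D(\chi)|\ge0.53$. After a change of basis in $\Z^2$ we have $\chi(x)=e^{i\pi jx_2}$ for some odd integer $j\ge1$.

Use the area-preserving coordinates $u=x_1/j$ and $y=jx_2$. Let $D_y$ be the row of $D$ at height $y$, and let $m(y)$ be its measure. Since $D$ tiles, $m\le1/j$ and $\sum_nm(y+jn)=1/j$ almost everywhere. Hence $\sum_nm(y+n)=1$. It follows that
\[
M(y)=\sum_{n\in\Z}m(y+2n)
\]
is a profile, and $\widehat M=\widehat D(\chi)$. Let $S_y\subset\R$ be the union over $n\in\Z$ of the intervals with center $3n$ and length $m(y+2n)$, so that $|S_y|=M(y)$. Two applications of Riesz's inequality give
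\begin{align*}
C(D)&=\iint_{\R^2}T(D_y,D_{y'},D_{y+y'})\,dy\,dy'\\
&\le\iint_{\R^2}\Phi\big(m(y),m(y'),m(y+y')\big)\,dy\,dy'\\
&=\iint_{[-1,1]^2}T(S_y,S_{y'},S_{y+y'})\,dy\,dy'\le J(M).
\end{align*}
By Proposition \ref{prop:profile}, equality holds throughout, $C(D)=7/12$ and $M=M_0$.

It remains to identify $D$. For $|y|,|y'|<1/3$ the sets $S_y,S_{y'},S_{y+y'}$ have measures $1$, $1$ and $M_0(y+y')>0$. These satisfy the strict triangle inequalities. By Burchard's theorem, for almost every $|y|<2/3$ the set $S_y$ is an interval. So there is just one integer $n(y)$ with $m(y+2n(y))>0$. Applying the same theorem to the first inequality, the row $D_{y+2n(y)}$ is an interval too, with center $\xi(y)$ say.

Both $n$ and $\xi$ are measurable, and satisfy Cauchy's equation $\phi(y)+\phi(y')=\phi(y+y')$ for almost all $|y|,|y'|<1/3$. Hence both are linear almost everywhere on $(-2/3,2/3)$. Thus $n=0$, and $\xi(y)=\tau y$ for some $\tau$. So $m=1$ near $0$, which forces $j=1$, and up to a null set
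\[
D=\{(x_1,x_2):|x_2|\le 2/3,\ |x_1-\tau x_2|\le M_0(x_2)/2\}.
\]
For $1/3<y<2/3$ the rows $D_y$ and $D_{y-1}$ are complementary arcs modulo $1$. Their centers differ by $\tau$, so $\tau\in\frac12+\Z$. An integer shear makes $\tau=1/2$, and then $D=\Hex$.
\end{proof}

\section{From tilings to digits}\label{sec:digits}

This section proves Theorem \ref{thm:main}. Theorem \ref{thm:plane} follows from it, together with \eqref{eq:riemann} and $C(\Hex)=7/12$.

Two new difficulties arise for digits. The character found in Section \ref{sec:fourier} might have small order, as happens when most digits lie in a sublattice. And even when its order is large, rearrangement fails on a finite circle with subgroups. We deal with these in turn.

Suppose that Theorem \ref{thm:main} is false for some $\epsilon>0$. Write $N=|X|$, and let $q$ be the exponent of $G/H$, which is also the largest order of a cyclic subgroup. There is then a sequence of triples $(G,H,X)$ with
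\[
C(X)\ge7/12+\epsilon\qquad\text{and}\qquad q/N\to0 .
\]
All limits below are taken along this sequence. We may choose $X$ so that $C(X)=C(G,H)$. Replacing $G$ by the subgroup generated by $X$, and $H$ by its intersection with that subgroup, we may also assume that $X$ generates $G$. Then $G\cong\Z^r$, and $r\ge2$ once $q<N$.

\subsection{Characters of small order}

Let $\Psi(\alpha,\beta,\gamma)$ be the value of $T$ for three centered discs in $\R^2$ with areas $\alpha,\beta,\gamma$. Thus $\Psi(1,1,1)=c_2$. We use the case $k=3$, $d=1$ of \cite[Theorem 2.1]{Shao}.

\begin{nonumtheorem}[Shao]
For each $\delta>0$ there is a $\delta'>0$ with the following property. Let $A_1,A_2,A_3$ be finite subsets of a torsion-free abelian group, and put $Y=A_1\cup A_2\cup(-A_3)$. If
\[
T(A_1,A_2,A_3)\ge\Psi(|A_1|,|A_2|,|A_3|)+\delta|Y|^2,
\]
then some arithmetic progression contains at least $\delta'|Y|$ elements of $Y$.
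\end{nonumtheorem}

In a progression, terms $q$ apart are congruent modulo $H$. So a progression contains at most $q=o(N)$ elements of $X$, and likewise of $-X$. As $T\le|Y|^2$ always, we deduce that uniformly for $A_1,A_2,A_3\subset X$,
\begin{equation}\label{eq:shao}
T(A_1,A_2,A_3)\le\Psi(|A_1|,|A_2|,|A_3|)+o(N^2).
\end{equation}

\begin{lemma}\label{lem:discs}
We have $\Psi(\alpha,\beta,\gamma)\le c_2(\alpha\beta\gamma)^{2/3}$.
\end{lemma}

\begin{proof}
The ratio $\Psi/(\alpha\beta\gamma)^{2/3}$ is symmetric and scale invariant. If $\alpha\le\beta\le\gamma$, it is at most $(\alpha\beta/\gamma^2)^{1/3}$. This is less than $c_2$ when $\alpha/\gamma$ is small. It is also less than $c_2$ when the three radii do not form a proper triangle, for then $\gamma^2\ge16\alpha\beta$. So the ratio has a maximum, at which the radii $r_1,r_2,r_3$ form a triangle and $\alpha\Psi_\alpha=\beta\Psi_\beta=\gamma\Psi_\gamma$.

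Let the triangle have area $\Delta$, and angle $\theta_i$ opposite $r_i$. The derivative $\Psi_\gamma$ is the area common to discs of radii $r_1,r_2$ with centers $r_3$ apart. This lens consists of two circular segments, with half-angles $\theta_1$ and $\theta_2$, on a chord of length $4\Delta/r_3$. Let $\omega(\theta)$ be the area of the segment with half-angle $\theta$ on a chord of length $2$. Then
\[
\gamma\Psi_\gamma=4\pi\Delta^2\big(\omega(\theta_1)+\omega(\theta_2)\big),
\]
and similarly for $\alpha$ and $\beta$. Since $\omega$ is strictly increasing, the three angles are equal.
\end{proof}

\begin{proposition}\label{prop:small}
Fix $n$. From some point in the sequence on, every odd character of order $n$ has $\re\widehat X\le1/4$.
\end{proposition}

\begin{proof}
Let $\chi$ be such a character, and suppose that $a=\re\widehat X(\chi)>1/4$. We first show that $a>0.95$, and then that this is impossible for an optimal $X$.

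For $j\in\Z/n\Z$, let $p_j$ be the proportion of $X$ on which $\chi=e^{2\pi ij/n}$. Put $\rho_j=\sum_k\sqrt{p_kp_{j+k}}\le1$ and $\rho=\sum_jp_j\rho_j$. By \eqref{eq:shao} and Lemma \ref{lem:discs}, $C(X)\le c_2\sum_{j,k}(p_jp_kp_{j+k})^{2/3}+o(1)$. The inequality of the means gives
\[
3(p_jp_kp_{j+k})^{2/3}\le p_j\sqrt{p_kp_{j+k}}+p_k\sqrt{p_jp_{j+k}}+p_{j+k}\sqrt{p_jp_k}.
\]
The first two terms each sum to $\rho$, and the third to at most $1$. So $C(X)\le c_2(1-\frac23(1-\rho))+o(1)$. On the other hand, by Cauchy--Schwarz,
\[
|\widehat X(\chi)|^2\,|1-e^{2\pi ij/n}|^2\le\Big(\sum_k|p_k-p_{j+k}|\Big)^2\le(2-2\rho_j)(2+2\rho_j)\le8(1-\rho_j).
\]
Averaging with weights $p_j$ gives $a^2(1-a)\le4(1-\rho)$. Therefore
\[
C(X)\le c_2\big(1-\tfrac16a^2(1-a)\big)+o(1).
\]
For $1/4\le a\le0.95$ we have $a^2(1-a)>0.045$, and the right side is at most $0.5822+o(1)$. This is less than $7/12$. Hence $a>0.95$.

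The characters $\chi$ and $\overline\chi$ have the same restriction to $H$. If they were distinct, Parseval's identity as in Lemma \ref{lem:class} would give $2a^2\le1$. So $\chi=\pm1$ everywhere, and $\chi=-1$ on fewer than $N/40$ digits. There is at least one such digit $x_0$, since $X$ generates $G$. In any solution of $x+y=z$ with $x_0$ in a given position, one of the other two terms also has $\chi=-1$. Thus deleting $x_0$ destroys fewer than $6N/40=0.15N$ solutions.

We find a better digit by the plurality argument of Blum, Luby and Rubinfeld \cite{BLR}. Let $\sigma:G/H\to X$ send each coset to its digit, and let $v_0=x_0+H$. Take $u,v$ independent and uniform in $G/H$. Each of the equations
\[
\sigma(u-v)+\sigma(v)=\sigma(u),\qquad\sigma(u-v)+\sigma(v+v_0)=\sigma(u+v_0)
\]
holds with probability $C(X)$. So with probability at least $2C(X)-1\ge1/6$,
\[
\sigma(u+v_0)-\sigma(u)=\sigma(v+v_0)-\sigma(v).
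\]
It follows that $\sigma(u+v_0)-\sigma(u)$ takes some value $x_1\in x_0+H$ for at least $N/6$ cosets $u$. Inserting $x_1$ into $X\setminus\{x_0\}$ creates at least $N/6-2$ solutions. For large $N$ this exceeds $0.15N$, contrary to the optimality of $X$.
\end{proof}

\subsection{Characters of large order}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:small} and \ref{prop:direction}, from some point on there is an odd character $\chi$ with $\re\widehat X(\chi)\ge4/9$ and $|\widehat X(\chi)|\ge0.53$. Write its order as $2m$. By Proposition \ref{prop:small} again, $m\to\infty$. The character $\chi^2$ of $G/H$ has order $m$. So $m\le q$, and $\chi^2$ takes each of its values on exactly $N/m$ digits.

For $y$ in the finite circle $\frac1m\Z/2\Z$, put
\[
\mu(y)=\frac mN\,|\{x\in X:\chi(x)=e^{i\pi y}\}|,
\]
so that $\mu(y)+\mu(y+1)=1$. Let $y_1,y_2$ be independent and uniform on this circle, let $y_3=y_1+y_2$, and let $U_l=\mu(y_l)$. Applying Lemma \ref{lem:trim}(i) to each of the $4m^2$ triples of fibers of $\chi$ gives
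\begin{equation}\label{eq:fibers}
C(X)\le4\,\E\,\Phi(U_1,U_2,U_3)+\frac{m^2}{N^2}.
\end{equation}
Also $\widehat X(\chi)=2\,\E\,U_1e^{i\pi y_1}$. The three pairs $(y_l,U_l)$ are identically distributed and pairwise independent, and $(y_1+1,1-U_1)$ has the same law as $(y_1,U_1)$.

Pass to a subsequence along which the joint law of the three pairs converges weakly, and keep the same letters for the limit. The properties just listed persist. Now $y_1,y_2$ are independent and uniform on $\R/2\Z$, and $y_3=y_1+y_2$. The function
\[
M(y)=\E(U_1\mid y_1=y)
\]
is a profile, and $|\widehat M|=\lim|\widehat X(\chi)|\ge0.53$.

Any two of $y_1,y_2,y_3$ determine the third. So conditioning on $(y_1,y_2)$ is the same as conditioning on any two of them. It follows that, given $(y_1,y_2)$, the variables $U_l$ are pairwise independent with means $M(y_l)$. By \eqref{eq:fibers}, Lemma \ref{lem:trim}(ii) and Proposition \ref{prop:profile},
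\[
\tfrac7{12}+\epsilon\le4\,\E\,\Phi(U_1,U_2,U_3)\le4\,\E\,\Phi\big(M(y_1),M(y_2),M(y_3)\big)=J(M)\le\tfrac7{12}.
\]
This contradiction completes the proof.
\end{proof}

\section{Random lattices and higher dimensions}\label{sec:high}

We first verify \eqref{eq:cd}. For three centered balls in $\R^d$, $T$ is homogeneous of degree $2$ in the volumes. By Euler's identity, $2c_d$ is three times the volume common to a ball of volume $1$ and its translate by one radius. With $\omega_d$ the volume of the ball of radius $1$, this reads
\[
c_d=\frac{3\,\omega_{d-1}}{\omega_d}\int_{1/2}^1(1-t^2)^{(d-1)/2}\,dt .
\]
Here $\omega_{d-1}/\omega_d\sim\sqrt{d/2\pi}$, and the integral is asymptotic to $\frac3{2d}(3/4)^{(d-1)/2}$.

The Voronoi cell of a random lattice is a familiar substitute for a ball. We use Haar measure on the lattices of covolume $1$, and the following result of Schmidt \cite{Sch}. A stronger form is in \cite{Kla}.

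\begin{nonumtheorem}[Schmidt]
Fix $v_0$. If $S\subset\R^d$ is a Borel set with $|S|\le v_0$ and $S\cap(-S)=\emptyset$, then a random lattice misses $S$ with probability $e^{-|S|}+o(1)$ as $d\to\infty$, uniformly in $S$.
\end{nonumtheorem}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $V$ be the Voronoi cell of a random lattice. For $x,y\in\R^d$, let $r_1,r_2,r_3$ be the lengths of $x$, $y$, $x+y$, and put $v_i=\omega_dr_i^d$. A point $x$ lies in $V$ when the open ball with center $x$ and radius $|x|$ contains no lattice point. Take the three balls belonging to $x$, $y$, $x+y$ and their reflections in the origin, and let $S$ be the lexicographically positive half of their union. Then $|S|\le v_1+v_2+v_3$. So for bounded $v_i$,
\begin{equation}\label{eq:void}
\prob(x,y,x+y\in V)\ge e^{-v_1-v_2-v_3}-o(1).
\end{equation}

In polar coordinates, the image of $dx\,dy$ is a constant times $r_1r_2r_3\Delta^{d-3}\,dr_1dr_2dr_3$, where $\Delta$ is the area of the triangle with sides $r_i$. Write $\Delta=\frac{\sqrt3}4(r_1r_2r_3)^{2/3}\eta$, with $\eta=0$ if there is no such triangle. By a classical inequality $\eta\le1$, with equality for equilateral triangles. In terms of the $v_i$ the measure becomes
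\[
K_d\,(v_1v_2v_3)^{-1/3}\eta^{d-3}\,dv_1\,dv_2\,dv_3
\]
for some constant $K_d$. For fixed $v_i$ we have $r_i/r_j=1+O(1/d)$. So $\eta=1-O(1/d^2)$, and $\eta^{d-3}\to1$.

The measure of $[0,1]^3$ is $c_d$. By dominated convergence, $c_d\sim(3/2)^3K_d$. Integrating \eqref{eq:void} over a large cube gives, in the same way,
\[
\E\,C(V)\ge\big(\Gamma(2/3)^3-o(1)\big)K_d=\big(\Gamma(5/3)^3-o(1)\big)c_d .
\]
Choose a lattice that does at least this well, and map it linearly to $\Z^d$. The image $D$ of its cell is a polytope, so \eqref{eq:riemann} proves the first assertion.

Now fix $b\ge2$. For each $\theta\in\R^d$ the set $X_\theta=(bD-\theta)\cap\Z^d$ is a set of digits. The average of $T(X_\theta,X_{\theta'},X_{\theta+\theta'})$ over $\theta,\theta'\in[0,1)^d$ is $b^{2d}C(D)$. Fix $\theta,\theta'$ achieving at least this average, and discard the at most $3b^d$ solutions in which two terms are congruent modulo $b$. Form $X$ by choosing, independently and uniformly in each coset, the digit from one of the three sets. Each remaining solution survives with probability at least $1/27$. Hence
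\[
C(\Z^d,b\Z^d)\ge\tfrac1{27}\big(C(D)-3\cdot2^{-d}\big),
\]
and by \eqref{eq:cd} this exceeds $c_d/40$ for large $d$.
\end{proof}

\section{Open Problems}

Our proof of Theorem \ref{thm:plane} gives no rate of convergence. We expect that $C(\Z^2,b\Z^2)=7/12+O(b^{-2})$, and that for large $b$ every optimal digit set is a discrete hexagon in suitable coordinates. It would also be good to have the theorem for the finite groups $(\Z/b^2\Z)^2$, and a form of Theorem \ref{thm:main} for non-abelian groups.

We do not know the best fundamental domain in any dimension $d\ge3$. In three dimensions the upper bound is $c_3=15/32$, and the truncated octahedron is a natural candidate. In dimensions $8$ and $24$ one may ask about the Voronoi cells of the $E_8$ and Leech lattices. For large $d$, is the constant $\Gamma(5/3)^3$ in Theorem \ref{thm:high} sharp?

Finally, the lower bound $c_d/40$ holds in every base, while the upper bound $c_d$ is known only as $b\to\infty$ with $d$ fixed. Is it true that $C(\Z^d,b\Z^d)\le(3/4)^{d/2}$ for all $b\ge2$ and all $d$? This would be a discrete counterpart of the sharp form of Young's convolution inequality.

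\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon.
\newblock Minimizing the number of carries in addition.
\newblock {\em SIAM J. Discrete Math.}, 27:562--566, 2013.

\bibitem{Bae}
A.~Baernstein II.
\newblock Convolution and rearrangement on the circle.
\newblock {\em Complex Variables Theory Appl.}, 12:33--37, 1989.

\bibitem{BCHKS}
M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi, and M.~Sudan.
\newblock Linearity testing in characteristic two.
\newblock {\em IEEE Trans. Inform. Theory}, 42:1781--1795, 1996.

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld.
\newblock Self-testing/correcting with applications to numerical problems.
\newblock {\em J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem{Bur}
A.~Burchard.
\newblock Cases of equality in the Riesz rearrangement inequality.
\newblock {\em Ann. of Math. (2)}, 143:499--527, 1996.

\bibitem{CFN}
A.~Cesaroni, I.~Fragal\`a, and M.~Novaga.
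\newblock Lattice tilings minimizing nonlocal perimeters.
\newblock arXiv:2310.01054.

\bibitem{CI}
M.~Christ and M.~Iliopoulou.
\newblock Inequalities of Riesz--Sobolev type for compact connected Abelian groups.
\newblock {\em Amer. J. Math.}, 144, 2022. Numbering as in arXiv:1808.08368.

\bibitem{DSS}
P.~Diaconis, X.~Shao, and K.~Soundararajan.
\newblock Carries, group theory, and additive combinatorics.
\newblock {\em Amer. Math. Monthly}, 121:674--688, 2014. Numbering as in arXiv:1309.0434.

\bibitem{Hales}
T.~C. Hales.
\newblock The honeycomb conjecture.
\newblock {\em Discrete Comput. Geom.}, 25:1--22, 2001.

\bibitem{HLP}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\newblock {\em Inequalities}.
\newblock Cambridge University Press, second edition, 1952.

\bibitem{Kla}
B.~Klartag.
\newblock Poisson approximation of random lattices.
\newblock Preprint.

\bibitem{Mon}
F.~Monopoli.
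\newblock Minimizing the frequency of carries in modular addition.
\newblock arXiv:1511.02404.

\bibitem{Riesz}
F.~Riesz.
\newblock Sur une in\'egalit\'e int\'egrale.
\newblock {\em J. London Math. Soc.}, 5:162--168, 1930.

\bibitem{Sch}
W.~M. Schmidt.
\newblock The measure of the set of admissible lattices.
\newblock {\em Proc. Amer. Math. Soc.}, 9:390--403, 1958.

\bibitem{Shao}
X.~Shao.
\newblock Large values of the additive energy in $\R^d$ and $\Z^d$.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 156:327--341, 2014. Numbering as in arXiv:1308.2247.

\end{thebibliography}

\end{document}
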